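\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\m{\mathfrak m}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The number of digits needed for parallel addition\\ in an algebraic base}
\author{Claude}
\date{Autonomous unpublished manuscript}
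\maketitle

\begin{abstract}
Let $\beta$, $|\beta|>1$, be an algebraic number of degree $d$ with no conjugate of modulus~$1$. Frougny, Pelantov\'a and Svobodov\'a proved that some alphabet of consecutive integers allows parallel addition in base $\beta$. For every such base we determine the least cardinality $N$ of such an alphabet up to a factor $3$. Let $\nu$ be the least number of consecutive digits with which, for every $n$, the words of length $n$ represent all residues modulo $\beta^n-1$. We show that $\nu\le N\le 3\nu$, and that $N\le\nu+2eM$, where $M$ is the Mahler measure of $\beta$. We then give an explicit expression, in terms of cyclotomic resultants, which equals $N$ up to a factor $O(\log\log d)$. In particular, $N\le 3e\sup_m|\Res(\Phi_m,f)|^{1/\varphi(m)}$, where $f$ is the minimal polynomial of $\beta$. This bound can be exponentially smaller than the largest coefficient of $f$.
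\end{abstract}

\section{Introduction}

In a positional numeration system with base $\beta$, $|\beta|>1$, and alphabet $\A$, a finite word $(x_i)$ on $\A$ stands for the number $\sum x_i\beta^i$. Addition is \emph{parallel} if each digit of a sum can be found from the digits of the summands in a window of fixed length. In this paper an alphabet is a finite set of at least two consecutive integers, containing $0$. The base is an algebraic number of degree $d$, with primitive minimal polynomial $f\in\Z[X]$ and Mahler measure $M$.

The first parallel algorithms, for integer bases, are due to Avizienis~\cite{Av} and to Chow and Robertson~\cite{CR}. Frougny, Pelantov\'a and Svobodov\'a~\cite{FPS1} proved that some alphabet allows parallel addition whenever $\beta$ has no conjugate of modulus~$1$. This condition is also necessary~\cite{FHPS}, and we assume it throughout. The general construction of~\cite{FPS1} raises the conjugates to a power $n$ so large that one of their symmetric functions dominates the others, and it then uses at least $M^n$ digits.

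Let $N=N(\beta)$ be the least cardinality of an alphabet allowing parallel addition. The problem of finding $N$ was studied in~\cite{FPS2}, and left open there for general bases. That paper shows that $N\ge|f(1)|$ for algebraic integers, with $|f(1)|+2$ if $\beta>1$ is real, and that $N\ge\lceil\beta\rceil$ for every real $\beta>1$. Lower bounds for non-integer digits are in~\cite{Le}. The value of $N$ has been found for rational bases, for some roots of integers and for families of quadratic Pisot numbers~\cite{FPS2,FHPS}. For expanding algebraic integers there is a search procedure, which need not terminate~\cite{LS}.

We give upper and lower bounds that match, up to an absolute constant, for every base. Let $\nu$ be the least integer such that, for every $n$, the words of length $n$ on $\{0,\dots,\nu-1\}$ represent all residues of $\Z[\beta,\beta^{-1}]$ modulo $\beta^n-1$. We prove that
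\begin{equation}\label{I1}
\nu\ \le\ N\ \le\ \nu+2\min\{\nu,\,eM\}\ \le\ 3\nu .
\end{equation}
Thus $N\sim\nu$ along every family of bases with $\nu/M\to\infty$. To make the estimate explicit, let $\Phi_m$ be the cyclotomic polynomials and put
\begin{equation}\label{defs}
R=\sup_{m\ge1}|\Res(\Phi_m,f)|^{1/\varphi(m)},\qquad
\Gamma=\sup_{gh=X^n-1}\sqrt{\frac{\deg g}{n}}\left(\frac{|\Res(g,f)|}{|\Res(g,h)|^{1/2}}\right)^{1/\deg g}.
\end{equation}
The second supremum is over all $n\ge1$ and all factorizations into monic integer polynomials with $\deg g\ge1$. We prove that
\begin{equation}\label{I2}
e^{-1/2}\,\Gamma\ \le\ N\ \le\ e\,\Gamma\Bigl(3+\log\frac R\Gamma\Bigr)\ \le\ 3eR,
\end{equation}
and that $\log(R/\Gamma)=O(\log\log d)$.

\medskip

We proceed as follows. Section~\ref{prel} contains the definitions and the lower bound $N\ge\nu$. In Section~\ref{algo} we give a parallel algorithm, Algorithm~P, which cuts its input into pieces of periodic words, converts each piece, and repairs the junctions. Section~\ref{cov} bounds the covering radius of a lattice with symmetries. In Section~\ref{size} we apply this bound to circulant lattices and obtain \eqref{I1} and \eqref{I2}, Theorem~\ref{main}. We end with examples.

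\section{Preliminaries}\label{prel}

We identify a sequence $u=(u_i)_{i\in\Z}$ with the formal series $\sum u_iX^i$. A \emph{finite word} is then a Laurent polynomial, and its value is $u(\beta)$. We write $\|u\|_\infty=\sup|u_i|$ and $\|u\|_1=\sum|u_i|$.

A function $\psi:\B^\Z\to\A^\Z$ is \emph{local} if it commutes with the shift and, for some $r$, the digit $\psi(u)_i$ depends only on $u_{i-r},\dots,u_{i+r}$. The alphabet $\A$ \emph{allows parallel addition} if there is a local function $(\A+\A)^\Z\to\A^\Z$ sending each finite word to a finite word of the same value. This is the $1$-block notion of~\cite{FPS2,FHPS}, the one realized by the algorithms of~\cite{FPS1}: the same rule is used at every position.

Since $f=\sum_{j=0}^d f_jX^j$ does not vanish on the unit circle, $1/f$ has there a Laurent expansion $\omega$ with $\|\omega\|_1<\infty$. Hence
\begin{equation}\label{inv}
\|q\|_\infty\le\|\omega\|_1\|fq\|_\infty\quad\text{for every bounded sequence }q .
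\end{equation}
We identify the space of $n$-periodic real sequences with $\R^n=\R[X]/(X^n-1)$. The lattice $\Lambda_n=f\Z^n$ has index $|\Res(X^n-1,f)|$ in $\Z^n$. By Gauss's lemma,
$$\Z^n/\Lambda_n\cong\Z[\beta,\beta^{-1}]/(\beta^n-1).$$

\begin{definition}
Let $\nu_n$ be the least positive integer $s$ such that $\{0,\dots,s-1\}^n+\Lambda_n=\Z^n$, and let $\nu=\sup_n\nu_n$.
\end{definition}

Any other set of $s$ consecutive digits gives the same number $\nu_n$. Note that $\nu_1=|f(1)|$. With $C_n=[-\frac12,\frac12]^n$, we have for real $t>0$
\begin{equation}\label{cube}
\Lambda_n+tC_n=\R^n\quad\Longleftrightarrow\quad t\ge\nu_n .
\end{equation}
Indeed, adding $[0,1]^n$ to both sides in the definition gives $\Lambda_n+[0,\nu_n]^n=\R^n$. If $t<\nu_n$, some closed interval of length $t$ contains fewer than $\nu_n$ integers, so some translate of $tC_n$ misses a class of $\Z^n/\Lambda_n$.

The next statement extends the argument given in~\cite{FPS2} for constant words.

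\begin{prop}\label{lower}
If $\A$ allows parallel addition, then $\#\A\ge\nu$.
\end{prop}

\begin{proof}
Let $\psi$ realize the addition, and let $u\in(\A+\A)^\Z$ be $n$-periodic. Then $z=\psi(u)$ is $n$-periodic. Put $U=\sum_{i=0}^{n-1}u_i\beta^i$ and $V=\sum_{i=0}^{n-1}z_i\beta^i$. Let $u^{(t)},z^{(t)}$ be the finite words obtained by keeping only the positions $0\le i<nt$. We have $\psi(0)=0$. So, for large $t$, the word $\psi(u^{(t)})$ differs from $z^{(t)}$ only near $0$ and near $nt$, in a way that does not depend on $t$. Therefore
$$(U-V)(1+\beta^n+\dots+\beta^{n(t-1)})=c_0+c_1\beta^{nt}$$
with fixed $c_0,c_1\in\Z[\beta,\beta^{-1}]$. Subtracting two consecutive equations gives $U-V=c_1(\beta^n-1)$, that is, $z\equiv u$ modulo $\Lambda_n$.

It follows that the image of $\A^n$ in the finite group $\Z^n/\Lambda_n$ is closed under addition, so it is a subgroup. It contains all the $X^i$ or all the $-X^i$, so it is the whole group.
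\end{proof}

In particular $\nu$ is finite, by~\cite{FPS1}. This will also follow from Proposition~\ref{nubound}.

\section{A parallel algorithm built on periodic words}\label{algo}

In this section $a$ is an integer such that
\begin{equation}\label{a}
\nu_n\le a\quad\text{for infinitely many }n .
\end{equation}
One may take $a=\nu$. We first pass from periodic representations to finite ones. We use the fact that a Lipschitz function for the maximum norm depends very little on most of its variables, compare~\cite{Au}.

\begin{lemma}\label{finite}
For every finite word $c$ with integer digits there is a finite word $\hat c$ on $\{-a,\dots,a\}$ with the same value.
\end{lemma}

\begin{proof}
Truncating $\omega c$, we find a real Laurent polynomial $y$ with $\|c-fy\|_\infty<\frac12$. After a shift of $c$, we may assume that $y$ is a polynomial, say of degree less than $s$. Put $\eps=1/(2\|f\|_1)$, and take a large $n$ with $\nu_n\le a$.

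Let $\Omega=\{x\in\R^n:\|fx\|_\infty\le a/2\}$. By \eqref{cube}, $\Omega+\Z^n=\R^n$. By \eqref{inv}, the coordinates of the points of $\Omega$ are bounded independently of $n$. So $\Omega$ is a union of at most $J$ closed sets, on each of which the coordinates $x_{n-d},\dots,x_{n-1}$ vary by at most $\eps$, where $J$ does not depend on $n$. One of these sets, $\Omega'$, has an image of measure at least $1/J$ in $\R^n/\Z^n$.

Let $\xi(x)$ be the distance from $x$ to $\Omega'+\Z^n$ in the maximum norm. This function is $1$-Lipschitz for that norm, so $\sum_i|\partial_i\xi|\le1$ almost everywhere. With integrals taken over $\R^n/\Z^n$, we have
$$\int|\xi(x+v)-\xi(x)|\,dx\le\sum_i|v_i|\int|\partial_i\xi|\,dx\qquad(v\in\R^n).$$
Take $v=X^jy$ and sum over $0\le j\le n-d-s$. The right-hand sides add up to at most $\|y\|_1$. If $n$ is large, the left-hand side is thus less than $\eps/J$ for some $j$. Since $\xi$ vanishes on $\Omega'$, there is $x\in\Omega'$ with $\xi(x+X^jy)<\eps$. In other words,
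$$X^jy-p=x'-x+\eta,\qquad x,x'\in\Omega',\quad p\in\Z^n,\quad\|\eta\|_\infty<\eps .$$
The last $d$ coordinates of $X^jy$ vanish. Those of $p$ are integers of modulus less than $2\eps\le1$, so they vanish too. Hence $X^jy-p$ is a polynomial of degree less than $n-d$, and its product by $f$ is the same in $\R[X]$ as in $\R[X]/(X^n-1)$. This product has coefficients of modulus at most $a+\frac12$. Consequently $\|X^jc-fp\|_\infty<a+1$, and we take $\hat c=c-X^{-j}fp$.
\end{proof}

Choose a set $\A'$ of $\nu$ consecutive integers containing $0$, and put
$$\A=\A'+\{-a,\dots,a\},\qquad \B=\A+\A,\qquad B=\max\{|b|:b\in\B\}.$$
Thus $\#\A=\nu+2a$. The algorithm has three ingredients.

\medskip\noindent\emph{Periodic carries.}
For each periodic $v\in\B^\Z$, of least period $n$, choose an $n$-periodic integer sequence $Q(v)$ such that $v-fQ(v)$ has its digits in $\A'$. This is possible since $\nu_n\le\nu$. Making one choice in each shift orbit, we arrange that $Q$ commutes with the shift and that $Q(0)=0$. By \eqref{inv},
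\begin{equation}\label{Q}
\|Q(v)\|_\infty\le\|\omega\|_1(B+\nu),
\end{equation}
whatever the period of $v$.

\medskip\noindent\emph{Repairs.}
Put $B'=B+\|f\|_1\|\omega\|_1(B+\nu)$. For each of the finitely many $c\in\Z[X]$ with $\deg c<d$ and $\|c\|_\infty\le B'$, fix a word $\hat c$ as in Lemma~\ref{finite}. Choose an integer $r\ge d$ such that all these $\hat c$ are supported in $[-r,r]$, and put $L=2r+1$.

\medskip\noindent\emph{Markers.}
By Krieger's marker lemma \cite[Lemma 10.1.8]{LM}, there is a local function that marks some positions of each $u\in\B^\Z$ in such a way that
\begin{itemize}
\item distinct markers are at distance at least $L$;
\item if there is no marker in $(i-L,i+L)$, then the restriction of $u$ to $[i-L,i+L]$ has a period less than $L$.
\end{itemize}
The markers cut $\Z$ into \emph{segments} $I=[s,s')$, possibly infinite on one or both sides. To each segment we attach a periodic sequence $u^I$ which agrees with $u$ on $I$. If $s'-s<2L$, we repeat the word $u|_I$ periodically. Otherwise, the windows $[i-L,i+L]$ with $s+L\le i\le s'-L$ cover $I$, and on each of them $u$ agrees with a sequence of period less than $L$. Two such sequences that agree on $2L$ consecutive positions are equal, by the theorem of Fine and Wilf. So all these windows give the same sequence, and we call it $u^I$.

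\bigskip\hrule\medskip
\noindent{\bf Algorithm P}: Parallel addition in base $\beta$ on an alphabet $\A$ of $\nu+2a$ digits.
\medskip\hrule\medskip
\noindent{\sl Input}: finite words $x$ and $y$ on $\A$.\\
{\sl Output}: a finite word $z$ on $\A$ with $z(\beta)=x(\beta)+y(\beta)$.

\smallskip
\noindent\texttt{at all positions $i$ simultaneously do}\\
0.\quad $u_i:=x_i+y_i$\\
1.\quad place the markers of $u$\\
2.\quad $q_i:=Q(u^I)_i$, where $I$ is the segment containing $i$\\
3.\quad $w_i:=u_i-\sum_{j=0}^df_jq_{i-j}$\\
4.\quad \texttt{if} $i$ is a marker \texttt{then} $c_i:=\sum_{j=0}^{d-1}w_{i+j}X^j$\\
5.\quad $z_i:=$ the $i$-th digit of $w+\sum_{s\text{ marker}}X^s(\hat c_s-c_s)$
\medskip\hrule\bigskip

\begin{thm}\label{AP}
If $a$ satisfies \eqref{a}, then Algorithm~P realizes parallel addition on $\A$. Hence $N\le\nu+2a$.
\end{thm}

\begin{proof}
\emph{The output has its digits in $\A$.} By \eqref{Q}, $\|w\|_\infty\le B'$, so every $\hat c_s$ is defined. If $i$ lies in none of the intervals $[s,s+d-1]$ with $s$ a marker, then $i-d,\dots,i$ belong to one segment $I$, and $w_i=(u^I-fQ(u^I))_i\in\A'$. These intervals are disjoint, and $w-\sum_sX^sc_s$ vanishes on them. So this word has all its digits in $\A'$. The words $X^s\hat c_s$ have disjoint supports because $L>2r$, so their sum has its digits in $\{-a,\dots,a\}$.

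\emph{The algorithm is local.} The markers and the digits of $u$ in $[i-2L,i+2L]$ determine $u^I$ for the segment $I\ni i$: they show either the whole of a short segment, or one of the windows of a long one. Since $Q$ commutes with the shift, Step~2 is a local function. So are the other steps.

\emph{The output is finite and has the right value.} The zero sequence has no marker, since otherwise all its positions would be marked. So a finite word $u$ has finitely many markers, and $u^I=0$ on the infinite segments. Thus $q$ and $z$ are finite. Finally, $z-u=-fq+\sum_sX^s(\hat c_s-c_s)$ vanishes at $\beta$.
\end{proof}

\begin{remark}
Extending a map from periodic points by means of markers is a classical method of symbolic dynamics. Salo and T\"orm\"a~\cite{ST} use it to characterize the local functions having a local right inverse. Their criterion requires the choices made on different periodic points to be compatible. Here the choices $Q(v)$ are arbitrary, and the $2a$ additional digits pay for the transitions. Finite representations were used to build block parallel algorithms in~\cite{FHPS}.
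\end{remark}

\section{Lattice coverings with symmetries}\label{cov}

By \eqref{cube}, $\nu_n$ is a covering radius. Let $\Lambda\subset\R^n$ be a lattice, $C$ a convex body with $0$ in its interior, and $G$ a finite group of linear maps preserving both. An \emph{invariant quotient of rank $k\ge1$} is a projection $\pi:\R^n\to\R^n/W$, where $W$ is a $G$-invariant subspace of codimension $k$ spanned by vectors of $\Lambda$. Put
$$\lambda(\pi)=\Bigl(\frac{\det\pi\Lambda}{\vol\pi C}\Bigr)^{1/k}.$$
If $\Lambda+tC=\R^n$, a comparison of volumes gives $t\ge\lambda(\pi)$. We need a converse.

\begin{thm}\label{cover}
Let $\theta_1\ge\dots\ge\theta_n>0$. If $\lambda(\pi)\le k\theta_k$ for every $k$ and every invariant quotient $\pi$ of rank $k$, then
$$\Lambda+e(\theta_1+\dots+\theta_n)\,C=\R^n .$$
\end{thm}

Bounds of this kind go back to Kannan and Lov\'asz~\cite{KL}; see also~\cite{RR,LRR}. For trivial $G$ the theorem gives their conjecture with the factor $O(\log n)$, which is the subject of the recent preprint~\cite{Flat}. We claim no novelty for that case. For us it is essential that only invariant quotients occur, because this is what removes the dependence on the period $n$. We therefore give a full proof. It combines the basis type divisors of Fujita and Odaka~\cite{FO}, Zhuang's argument for intersecting their centres~\cite{Zh}, and Helmke's way of cutting down a centre~\cite{He}. Translations and Helmke's method have been used together on abelian varieties, see~\cite{Ji}.

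\medskip

We may assume that $\Lambda=\Z^n$. Let $T=(\mathbb C^*)^n$, with identity $\one$. The group $G$ acts on $T$ through its action on monomials. A \emph{divisor on $T$} will mean a sum $D=\sum c_j\dv(s_j)$, with rational $c_j\ge0$ and non-zero Laurent polynomials $s_j$. We attach to this expression the Minkowski sum $P(D)=\sum c_jP(s_j)$, where $P(s_j)$ is the Newton polytope of $s_j$.

We recall some terminology from~\cite{KM}. Let $\sigma:Y\to T$ be proper and birational with $Y$ smooth, and write $K_Y+D_Y=\sigma^*(K_T+D)$. A prime divisor $E\subset Y$ has \emph{centre} $\sigma(E)$ and \emph{log discrepancy}
$$A(E,D)=1-\operatorname{coeff}_ED_Y=A(E,0)-\ord_ED,\qquad A(E,0)\ge1 .$$
The divisor $D$ is \emph{log canonical} (lc) if $A(E,D)\ge0$ for all $Y$ and $E$. In that case an $E$ with $A(E,D)=0$ is an \emph{lc place}, and its centre is an \emph{lc centre}. We also count $T$ as an lc centre. We use four standard facts.

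\begin{itemize}
\item[(F1)] Each irreducible component of the intersection of two lc centres of an lc divisor is an lc centre \cite[Proposition 1.5]{Ka}.
\item[(F2)] If $D$ is lc and $D'\ne0$, the largest $w$ such that $D+wD'$ is lc is rational, and $D+wD'$ has an lc place $E$ with $\ord_ED'>0$. If $D$ and $D'$ vary in algebraic families, $w$ takes finitely many values. (The number $w$ is computed on a log resolution. A log resolution of the family gives one of each member over a dense open set of parameters, and one concludes by Noetherian induction.)
\item[(F3)] Let $\Delta$ be a $\Q$-divisor on $Y$ with simple normal crossings, such that $\sigma_*\Delta\ge0$ and $-(K_Y+\Delta)$ is $\sigma$-nef. Then the union of the components of $\Delta$ with coefficient at least $1$ is connected near each fibre of $\sigma$ \cite[Theorem 5.48]{KM}.
\item[(F4)] Let $\Psi$ be the sum of a plurisubharmonic function and a smooth strictly plurisubharmonic function on $T$. Let $\chi$ be smooth with compact support, and suppose that $e^{-2\Psi}$ is integrable on the support of $\bar\partial\chi$. Then there is $v$ with $\bar\partial v=\bar\partial\chi$ and $\int_T|v|^2e^{-2\Psi}<\infty$ for the Haar measure. This is H\"ormander's estimate for $(n,1)$-forms \cite[Chapter 5]{De}, applied to $\bar\partial\chi\wedge\bigwedge_j dz_j/z_j$.
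\end{itemize}

\begin{lemma}\label{point}
If $D$ is lc and $\{\one\}$ is one of its lc centres, then $\Z^n+P(D)=\R^n$.
\end{lemma}

\begin{proof}
We show that $P(D)+t$ meets $\Z^n$ for every $t\in\R^n$. Let $E$ be an lc place with centre $\{\one\}$, and let $c=A(E,0)$. For $0<\eps<1$, with $x=(\log|z_1|,\dots,\log|z_n|)$, put
$$\Psi(z)=(1-\eps)\sum c_j\log|s_j(z)|+\eps c\log\|z-\one\|+\frac\eps2\log(1+\|z\|^2)+\langle t,x\rangle .$$
All log discrepancies of $(1-\eps)D$ are positive, so $e^{-2\Psi}$ is locally integrable away from $\one$. It is not integrable near $\one$, since $e^{\Psi}$ vanishes along $E$ to order at least $(1-\eps)c+\eps c=A(E,0)$.

Apply (F4) with $\chi=1$ near $\one$. The function $H=\chi-v$ is holomorphic on $T$. Near $\one$ the function $v$ is holomorphic as well, and the finiteness of the integral forces $v(\one)=0$. Thus $H\neq0$.

Let $\Sigma$ be the convex hull of $0$ and the unit vectors, and let $\ell$ be the support function of $P_\eps=(1-\eps)P(D)+\eps(c+1)\Sigma+t$. Then $\Psi\le\ell(x)+O(1)$, so $\int_T|H|^2e^{-2\ell(x)}<\infty$. By Parseval's identity, any monomial $z^p$ occurring in the Laurent series of $H$ satisfies $\int_{\R^n}e^{2\langle p,x\rangle-2\ell(x)}dx<\infty$. This forces $p\in P_\eps$. Let $\eps\to0$.
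\end{proof}

For an lc divisor $D$ and a point $z\in T$ with maximal ideal $\m_z$, put
$$b_z(D)=\min\{A(E,D)/\ord_E\m_z: E\text{ has centre }\{z\}\}.$$
This is Helmke's local discrepancy. The minimum is attained on any log resolution of $D$ and $\m_z$. We write $b(D)$ and $\m$ when $z=\one$.

\begin{lemma}\label{deficit}
Let $D$ be lc and let $Z$ be an lc centre of $D$.
\begin{itemize}
\item[(i)] There is $z\in Z$ with $b_z(D)\le\dim Z$.
\item[(ii)] Suppose that $Z$ is smooth, has positive dimension, and is the smallest lc centre of $D$ through $\one$. If $D+D'$ is lc and the support of $D'$ does not contain $Z$, then
$$b(D+D')\le b(D)-\mult_\one(D'|_Z).$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $Z=T$, blow up a point. Otherwise, let $E\subset Y$ be an lc place with centre $Z$, and let $k=\dim Z$. Take a general point $y\in E$ and put $z=\sigma(y)$. Near $y$ we have $D_Y=E$, and the fibre of $E\to Z$ through $y$ is smooth of codimension $k+1$ in $Y$. Blowing up this fibre gives a prime divisor with centre $\{z\}$ and log discrepancy $(k+1)-1=k$.

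(ii) Put $b=b(D)$. It suffices to find $E$ with centre $\{\one\}$ such that
\begin{equation}\label{goal}
A(E,D)=b\ord_E\m,\qquad \ord_ED'\ge\mult_\one(D'|_Z)\ord_E\m .
\end{equation}
If $Z=T$, any $E$ computing $b$ will do. Otherwise, take a log resolution $\sigma:Y\to T$ of $D$, of $\m$ and of the ideal $I_Z$ of $Z$. Write $\m\mathcal O_Y=\mathcal O_Y(-F_1)$ and $I_Z\mathcal O_Y=\mathcal O_Y(-F_Z)$. The coefficients of $\Delta=D_Y+bF_1$ are at most $1$. Call a component \emph{tight} if its coefficient equals $1$.

By the definition of $b$, some tight component has centre $\{\one\}$. The tight components with other centres are lc places of $D$, and one of them has centre $Z$. Indeed, $Z$ is the image of a stratum $S$ cut out by components of $D_Y$ of coefficient $1$. Since $S$ lies in the support of $F_Z$ and the crossings are normal, one of these components is a component of $F_Z$, and its image is $Z$.

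Let $c$ be an integer exceeding all coefficients of $\sigma^*D$, and put $\Delta_\eps=\Delta-\eps\sigma^*D+\eps cF_Z$ for a small rational $\eps>0$. The components of $\Delta_\eps$ with coefficient at least $1$ are exactly the tight components with centre contained in $Z$. Moreover $\sigma_*\Delta_\eps\ge0$, and $-(K_Y+\Delta_\eps)$ is numerically equivalent over $T$ to $-bF_1-\eps cF_Z$, which is $\sigma$-nef. So (F3) applies. By the minimality of $Z$, those of these components that meet $\sigma^{-1}(\one)$ have centre $\{\one\}$ or $Z$. Both kinds occur. Hence a tight component $E_1$ with centre $\{\one\}$ meets a tight component $E_Z$ with centre $Z$.

Let $E$ be the divisor of the monomial valuation at a generic point of $E_1\cap E_Z$ with weight $1$ on $E_1$ and integer weight $t\ge1$ on $E_Z$. Then
$$\ord_E\m=\ord_{E_1}\m,\qquad A(E,D)=A(E_1,D)=b\ord_E\m,\qquad\ord_EI_Z\ge t .$$
A function whose restriction to $Z$ has multiplicity $j$ at $\one$ belongs to $\m^j+I_Z$. So \eqref{goal} holds for large $t$.
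\end{proof}

For a finite non-empty set $F\subset\Z^n$, let $V_F$ be the span of the monomials $z^p$, $p\in F$. Let $\D(F)$ be the set of divisors $\frac1{\#F}\sum_j\dv(s_j)$, where $(s_j)$ runs over all bases of $V_F$. A \emph{system} is a set of divisors of the form $\D=\sum_lc_l\D(F_l)$, with finitely many rational $c_l\ge0$, the summands being chosen independently. It is \emph{lc} if all its members are, and its \emph{centres} are then the lc centres of its members.

Every system is invariant under the translations of $T$, because each $V_F$ is. Moreover:
\begin{itemize}
\item[$(*)$] for any $E$ and $E'$, some member of $\D$ maximizes both $\ord_E$ and $\ord_{E'}$ on $\D$.
\end{itemize}
Indeed, the sum of the orders of a basis is largest when the basis is adapted to the filtration by order. Any two filtrations of a finite-dimensional vector space have a common adapted basis, see \cite[Lemma 3.1]{AZ}.

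\begin{lemma}\label{torus}
An lc system has a smallest centre $Z$ through $\one$, and $Z$ is a subtorus. If the system is $G$-invariant, so is $Z$.
\end{lemma}

\begin{proof}
If $E$ is an lc place of one member, it is an lc place of every member maximizing $\ord_E$. By $(*)$, any two centres are therefore lc centres of a single member. By (F1), a centre $Z\ni\one$ of least dimension is contained in all centres through $\one$. For $z\in Z$, the translate $z^{-1}Z$ is a centre through $\one$ of the same dimension, so $z^{-1}Z=Z$. Thus $Z$ is an irreducible closed subgroup. The last assertion follows from uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}]
Fix $\eps>0$. We construct $G$-invariant lc systems $\D_0=\{0\},\D_1,\dots$, whose smallest centres $Z_0=T,Z_1,\dots$ through $\one$ decrease strictly. Put $k_i=\dim Z_i$ and $b_i=\inf\{b(D):D\in\D_i\}$. By Lemma~\ref{deficit}(i) and translation invariance,
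\begin{equation}\label{bk}
0\le b_i\le k_i .
\end{equation}

Suppose that $\D_i$ is constructed and that $k=k_i\ge1$. Restriction of characters to $Z_i$ defines an invariant quotient $\pi$ of rank $k$, and $\pi\Z^n$ is the character group of $Z_i$. In a fibre of $\pi$ over a point of $\pi\Z^n$, every point is within a fixed distance of a lattice point of that fibre. So, for a large integer $m$, there is a set $F\subset\Z^n\cap(1+\eps)mC$ which $\pi$ maps bijectively onto $\pi\Z^n\cap m\,\pi C$. We have $\#F\sim(m/\lambda(\pi))^k$ as $m\to\infty$, and restriction to $Z_i$ is injective on $V_F$.

Choose a basis of $V_F$ adapted to the order of vanishing at $\one$ of the restrictions to $Z_i$, with orders $o_1\le o_2\le\cdots$. Counting Taylor coefficients gives $j\le\binom{o_j+k}{k}\le(o_j+k)^k/k!$. Since $(k+1)^k/k!<e^k$, the mean of the $o_j$ is at least
$$\frac k{k+1}(k!\,\#F)^{1/k}-k\ \ge\ \frac{km}{e\lambda(\pi)}\ \ge\ \frac m{e\theta_k}$$
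when $m$ is large. Fix such an $m$. The same statements hold for each $\gamma F$, $\gamma\in G$, since $C$ and $Z_i$ are invariant. Therefore the $G$-invariant system
$$\D'=\frac1{m\,\#G}\sum_{\gamma\in G}\D(\gamma F)$$
has the following properties:
\begin{itemize}
\item[(a)] every $D'\in\D'$ satisfies $P(D')\subset(1+\eps)C$, and its support does not contain $Z_i$;
\item[(b)] some $D'\in\D'$ satisfies $\mult_\one(D'|_{Z_i})\ge1/(e\theta_k)$.
\end{itemize}

Let $w_i\ge0$ be the largest number such that $\D_{i+1}=\D_i+w_i\D'$ is lc. The members of a system are parametrized by a product of general linear groups. By (F2), $w_i$ exists and is rational, and $\D_{i+1}$ has a centre contained in the support of a member of $\D'$. After a translation, this centre passes through $\one$, and by (a) it does not contain $Z_i$. Since $Z_i$ is still a centre of $\D_{i+1}$, we get $Z_{i+1}\subsetneq Z_i$.

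Next we bound $w_i$. Let $D\in\D_i$. If $Z_i\ne T$, apply $(*)$ to a prime divisor computing $b(D)$ and to an lc place with centre $Z_i$. In this way we can replace $D$, without increasing $b(D)$, by a member having $Z_i$ as an lc centre. This centre is necessarily its smallest one through $\one$. Lemma~\ref{deficit}(ii) and (b) give $b_{i+1}\le b(D)-w_i/(e\theta_k)$. Taking the infimum over $D$, we obtain
$$w_i\le e\,\theta_{k_i}(b_i-b_{i+1}).$$

After at most $n$ steps we reach $Z_s=\{\one\}$. By \eqref{bk} and the monotonicity of the $\theta_k$,
$$\sum_{i<s}w_i\le e\sum_{i<s}\int_{b_{i+1}}^{b_i}\theta_{\lceil x\rceil}\,dx\le e(\theta_1+\dots+\theta_n).$$
Some $D\in\D_s$ has $\{\one\}$ as an lc centre, and $P(D)\subset(1+\eps)(\sum w_i)C$ by (a). Apply Lemma~\ref{point} and let $\eps\to0$.
\end{proof}

\section{The size of the alphabet}\label{size}

We apply Theorem~\ref{cover} to the lattice $\Lambda_n$, the cube $C_n$ and the group of cyclic shifts. The invariant quotients are the maps
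$$\pi_g:\R[X]/(X^n-1)\to\R[X]/(g),$$
where $gh=X^n-1$ as in \eqref{defs}. The rank of $\pi_g$ is $k=\deg g$. Put
$$\rho(g,n)=\sqrt{\frac kn}\left(\frac{|\Res(g,f)|}{|\Res(g,h)|^{1/2}}\right)^{1/k},\qquad r_m=|\Res(\Phi_m,f)|^{1/\varphi(m)},$$
so that $\Gamma=\sup\rho(g,n)$ and $R=\sup r_m$. The number $r_m$ is the geometric mean of $|f|$ over the primitive $m$-th roots of unity. In particular $R\le\max_{|z|=1}|f(z)|$.

\begin{lemma}\label{zono}
We have $e^{-1/2}\rho(g,n)\le\lambda(\pi_g)\le\rho(g,n)\le\frac kn|\Res(g,f)|^{1/k}\le\frac kn R$.
\end{lemma}

\begin{proof}
Put $\kappa=k/n$. Give $\R[X]/(g)$ the norm $|v|^2=\frac1n\sum_{g(\zeta)=0}|v(\zeta)|^2$. By Parseval's identity, this identifies $\pi_g$ with an orthogonal projection of $\R^n$. Each vector $\pi_gX^j$ has length $\sqrt\kappa$. The lattice $\pi_g\Z^n$ has the basis $1,\dots,X^{k-1}$. Since $|g'(\zeta)h(\zeta)|=n$ at each root of $g$, Vandermonde's formula shows that its determinant $\delta$ satisfies
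$$\delta^2=n^{-k}\prod_{g(\zeta)=0}|g'(\zeta)|=|\Res(g,h)|^{-1}.$$
Hence $\det\pi_g\Lambda_n=\delta\,|\Res(g,f)|=\kappa^{-k/2}\rho(g,n)^k$. Hadamard's inequality gives $\delta\le\kappa^{k/2}$, which proves the third inequality. The fourth holds because $g$ is a product of cyclotomic polynomials.

The zonotope $\pi_gC_n$ has volume $\sum_I|\delta_I|$, where $\delta_I=\det(\pi_gX^j)_{j\in I}$ and $I$ runs over the $k$-element subsets of $\{0,\dots,n-1\}$. We have $\sum_I\delta_I^2=1$ by the Cauchy--Binet formula, and $|\delta_I|\le\kappa^{k/2}$. Therefore
$$\kappa^{-k/2}\le\vol\pi_gC_n\le\binom nk^{1/2}\le(e/\kappa)^{k/2},$$
which proves the first two inequalities.
\end{proof}

From now on the constants implied by $O$ are absolute, and $d$ is to be replaced by $\max\{d,3\}$ inside logarithms.

\begin{lemma}\label{compare}
We have $\limsup_m r_m\le M\le\Gamma\le R$ and $R/\Gamma=O(\sqrt{\log d\,\log\log d})$.
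\end{lemma}

\begin{proof}
Lemma~\ref{zono} gives $\Gamma\le R$. Since $\log|f|$ is continuous on the unit circle, $\rho(X^n-1,n)=|\Res(X^n-1,f)|^{1/n}$ tends to $M$. So $M\le\Gamma$.

Let $\tau(m)$ be the number of divisors of $m\ge2$. The coefficients of $\Phi_m$ have modulus at most $m^{\tau(m)/2}$, by~\cite{Ba}, so $\|\Phi_m\|_1\le m^{\tau(m)}$. Writing the resultant as a product over the roots of $f$, we get
$$r_m\le M\,\|\Phi_m\|_1^{d/\varphi(m)}\le M\exp\Bigl(\frac{d\,\tau(m)\log m}{\varphi(m)}\Bigr).$$
As $\tau(m)\log m/\varphi(m)=O(m^{-1/2})$, this gives $\limsup r_m\le M$, and $r_m=O(M)=O(\Gamma)$ for $m>d^2$.

For $m\le d^2$, take $n=m$ and $g=\Phi_m$. The formula for the discriminant of $\Phi_m$ gives $|\Res(g,h)|=\prod_{p\mid m}p^{\varphi(m)/(p-1)}$. By Mertens' estimates,
$$\frac{r_m^2}{\rho(\Phi_m,m)^2}=\frac m{\varphi(m)}\prod_{p\mid m}p^{1/(p-1)}=O(\log\log d\cdot\log d).\qedhere$$
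\end{proof}

\begin{prop}\label{nubound}
We have $e^{-1/2}\Gamma\le\nu\le e\,\Gamma(1+\log(R/\Gamma))$. Moreover, $\nu_n\le eM$ for all sufficiently large $n$.
\end{prop}

\begin{proof}
By \eqref{cube}, $\nu_n\ge\lambda(\pi_g)$ for every $g$, so the lower bound follows from Lemma~\ref{zono}. By the same lemma, Theorem~\ref{cover} applies with $\theta_k=\min\{\Gamma/k,R/n\}$. Thus, for every $n$,
$$\nu_n\le e\int_0^n\min\Bigl\{\frac\Gamma x,\frac Rn\Bigr\}\,dx=e\,\Gamma\Bigl(1+\log\frac R\Gamma\Bigr).$$

Now let $\eps>0$. Only finitely many $r_m$ exceed $M+\eps$, and $g$ has no repeated factor. So there is $c\ge1$, independent of $n$ and $g$, such that $|\Res(g,f)|\le c\,(M+\eps)^k$. Theorem~\ref{cover} applies with $\theta_k=c^{1/k}(M+\eps)/n$. Since $\frac1n\sum_{k\le n}c^{1/k}\to1$, we obtain $\limsup\nu_n\le eM$. The $\nu_n$ are integers, so $\nu_n\le\lfloor eM\rfloor$ for large $n$.
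\end{proof}

Putting the pieces together, we obtain our main result.

\begin{thm}\label{main}
Let $\beta$, $|\beta|>1$, be an algebraic number with no conjugate of modulus $1$. The least cardinality $N$ of an alphabet allowing parallel addition in base $\beta$ satisfies
$$\nu\le N\le\nu+2\min\{\nu,\,eM\}\le3\nu$$
and
$$e^{-1/2}\,\Gamma\le N\le e\,\Gamma\Bigl(3+\log\frac R\Gamma\Bigr)\le3eR .$$
In particular, $e^{-1/2}\le N/\Gamma=O(\log\log d)$.
\end{thm}

\begin{proof}
By Proposition~\ref{nubound}, the integer $a=\min\{\nu,\lfloor eM\rfloor\}$ satisfies \eqref{a}. The first line follows from Proposition~\ref{lower} and Theorem~\ref{AP}. The second follows from the first, from Proposition~\ref{nubound}, and from the inequalities $M\le\Gamma\le R$ and $3+\log t\le3t$ for $t\ge1$. Lemma~\ref{compare} gives the last assertion.
\end{proof}

\begin{coro}
Parallel addition in base $\beta$ is possible on an alphabet with at most $3e\max_{|z|=1}|f(z)|$ digits.
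\end{coro}

\begin{example}
For $\beta=-b$, with $b\ge2$ an integer, $N=b+1=\nu_1$ by~\cite{FPS2}. So the inequality $\nu\le N$ can be an equality.

Now let $\beta=b/c$ with coprime $b>c\ge2$, and take $f=b-cX$. For $u\in\Z^n$, the map $q\mapsto(\lfloor(u_i+cq_{i-1})/b\rfloor)_{i\bmod n}$ is monotone and sends a large box of $\Z^n$ into itself. So it has a fixed point $q$, and $u-fq$ has its digits in $\{0,\dots,b-1\}$. Since also $\nu^n\ge b^n-c^n$ for all $n$, we get $\nu=b$. On the other hand, $N=b+c$ by~\cite{FPS2}. Taking $c=b-1$ shows that the constant $3$ in $N\le3\nu$ cannot be replaced by any number smaller than $2$.
\end{example}

\begin{example}
Let $p=X^2+X-3$ and, for $s\ge1$, let $f=2p^s+X^{2s}$. This polynomial is irreducible over $\Q$ by Eisenstein's criterion at $2$. It is primitive, since its leading coefficient is $3$ and it is non-zero modulo $3$. The product of its roots has modulus $2\cdot3^{s-1}$, so it has a root $\beta$ with $|\beta|>1$. The function
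$$|p(e^{it})|^2=11-4\cos t-6\cos2t$$
has minimum $1$ and maximum $52/3$. Hence $|p|^s\le|f|\le3|p|^s$ on the unit circle, and $f$ has no root there.

The arithmetic mean of $|p|^2$ over the primitive $m$-th roots of unity equals $1$, $9$ and $17$ for $m=1$, $2$ and $4$. For the other $m$ it is at most $16$, because the means of $\cos t$ and $\cos2t$ then have modulus at most $\frac12$. So $R\le3\cdot17^{s/2}$, while $\Gamma\ge\rho(\Phi_4,4)=r_4/2\ge17^{s/2}/2$. Theorem~\ref{main} gives
$$\frac{17^{s/2}}{2\sqrt e}\le N\le9e\cdot17^{s/2}.$$
Here $|f(1)|\le3$ and $M\le3^{s+1}$ are exponentially smaller than $N$. In particular, $N/\nu\to1$ as $s\to\infty$. In the other direction, $\|f\|_1\ge(52/3)^{s/2}$, so the minimal alphabet is exponentially smaller than the largest coefficient of the minimal polynomial.
\end{example}

\begin{remark}
Two gaps remain. The best constant $c$ such that $N\le c\,\nu$ for all bases lies between $2$ and $3$, and we have not found its value. The explicit quantity $\Gamma$ gives $N$ up to a constant factor whenever $R/\Gamma$ is bounded, but we do not know whether $N/\Gamma$ is bounded over all bases. Let us also note that we have minimized only the alphabet. The window of Algorithm~P is not estimated here, and may be much longer than those of~\cite{FPS1}.
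\end{remark}

\begin{thebibliography}{99}

\bibitem{AZ} \textsc{H. Abban, Z. Zhuang}, K-stability of Fano varieties via admissible flags, \emph{Forum Math. Pi} {\bf 10} (2022) e15.

\bibitem{Au} \textsc{T. Austin}, On the failure of concentration for the $\ell^\infty$-ball, \emph{Israel J. Math.} {\bf 211} (2016) 221--238.

\bibitem{Av} \textsc{A. Avizienis}, Signed-digit number representations for fast parallel arithmetic, \emph{IRE Trans. Electron. Comput.} {\bf 10} (1961) 389--400.

\bibitem{Ba} \textsc{P.T. Bateman}, Note on the coefficients of the cyclotomic polynomial, \emph{Bull. Amer. Math. Soc.} {\bf 55} (1949) 1180--1181.

\bibitem{CR} \textsc{C.Y. Chow, J.E. Robertson}, Logical design of a redundant binary adder, \emph{Proc. 4th IEEE Symposium on Computer Arithmetic} (1978) 109--115.

\bibitem{De} \textsc{J.-P. Demailly}, \emph{Analytic Methods in Algebraic Geometry}, International Press, 2012.

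\bibitem{FHPS} \textsc{Ch. Frougny, P. Heller, E. Pelantov\'a, M. Svobodov\'a}, $k$-block parallel addition versus $1$-block parallel addition in non-standard numeration systems, \emph{Theoret. Comput. Sci.} {\bf 543} (2014) 52--67.

\bibitem{FPS1} \textsc{Ch. Frougny, E. Pelantov\'a, M. Svobodov\'a}, Parallel addition in non-standard numeration systems, \emph{Theoret. Comput. Sci.} {\bf 412} (2011) 5714--5727.

\bibitem{FPS2} \textsc{Ch. Frougny, E. Pelantov\'a, M. Svobodov\'a}, Minimal digit sets for parallel addition in non-standard numeration systems, \emph{J. Integer Seq.} {\bf 16} (2013), Article 13.2.17.

\bibitem{FO} \textsc{K. Fujita, Y. Odaka}, On the K-stability of Fano varieties and anticanonical divisors, \emph{Tohoku Math. J.} {\bf 70} (2018) 511--521.

\bibitem{He} \textsc{S. Helmke}, On Fujita's conjecture, \emph{Duke Math. J.} {\bf 88} (1997) 201--216.

\bibitem{Ji} \textsc{Z. Jiang}, Cohomological rank functions and syzygies of abelian varieties, arXiv:2010.10053.

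\bibitem{KL} \textsc{R. Kannan, L. Lov\'asz}, Covering minima and lattice-point-free convex bodies, \emph{Ann. of Math.} {\bf 128} (1988) 577--602.

\bibitem{Ka} \textsc{Y. Kawamata}, On Fujita's freeness conjecture for 3-folds and 4-folds, \emph{Math. Ann.} {\bf 308} (1997) 491--505.

\bibitem{KM} \textsc{J. Koll\'ar, S. Mori}, \emph{Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.

\bibitem{Le} \textsc{J. Legersk\'y}, Minimal non-integer alphabets allowing parallel addition, \emph{Acta Polytechnica} {\bf 58} (2018) 285--291.

\bibitem{LS} \textsc{J. Legersk\'y, M. Svobodov\'a}, Construction of algorithms for parallel addition, arXiv:1801.01062.

\bibitem{LRR} \textsc{B. Letwin, V. Reis, T. Rothvoss}, Strongly log-concave measures and lattices, arXiv:2610.29238.

\bibitem{LM} \textsc{D. Lind, B. Marcus}, \emph{An Introduction to Symbolic Dynamics and Coding}, Cambridge University Press, 1995.

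\bibitem{RR} \textsc{V. Reis, T. Rothvoss}, The subspace flatness conjecture and faster integer programming, \emph{Proc. 64th IEEE Symposium on Foundations of Computer Science} (2023).

\bibitem{ST} \textsc{V. Salo, I. T\"orm\"a}, Category theory of symbolic dynamics, \emph{Theoret. Comput. Sci.} {\bf 567} (2015) 21--45.

\bibitem{Zh} \textsc{Z. Zhuang}, Optimal destabilizing centers and equivariant K-stability, \emph{Invent. Math.} {\bf 226} (2021) 195--223.

\bibitem{Flat} \emph{The flatness and subspace flatness conjectures}, preprint (2026), arXiv:2612.28987.

\end{thebibliography}
\end{document}
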